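\documentclass[]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\qq}{\langle\bar q'q'\rangle}
\newcommand{\Tr}{{\rm Tr}}

\title{{\bf COULOMB RESUMMATION AND THE QUARK CONDENSATE IN THE SUM RULES FOR THE RARE $B_c\to D_{s,d}^{*}\,l^+l^-$ DECAYS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The three point QCD sum rules for the seven $B_c\to D^*_{s,d}$ form factors are extended in two directions. The Coulomb corrections $(\alpha_s/v)^n$ to the double spectral density are summed in closed form. The result is not a multiplicative factor, and it differs from the customary prescription already at first order. The light quark condensate, which earlier analyses find to drop out, is shown to contribute at order $\alpha_s$, and its coefficient is obtained with exact dependence on the heavy quark masses. Adding hard gluon exchange then gives leading order sum rules with no Borel mass or continuum threshold in the $B_c$ channel. A rough estimate at $q^2=0$ is presented.

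\section{Introduction}

The decays $B_c\to D^*_{s,d}\,l^+l^-$ probe the loop induced $b\to s,d$ transitions in the presence of a heavy spectator. Their short distance amplitude depends on seven form factors. Azizi, Falahati, Bashiry and Zebarjad \cite{AFBZ} calculated these from three point sum rules \cite{SVZ}, keeping the bare loop and the gluon condensate. Wu et al.\ \cite{Wu} later added the three gluon condensate for the vector and axial currents. The two analyses give $0.63$ and $0.15$ for the vector form factor of $B_c\to D^*$ at $q^2=0$. Lattice results exist for the pseudoscalar final states \cite{HPQCD}, and they have been carried over to $D_s^*$ with heavy quark symmetry \cite{DN}.

Two effects are absent from Refs.~\cite{AFBZ,Wu}. The first is the Coulomb interaction of the slow $b\bar c$ pair, which is thought to change the form factors by a factor of two or three \cite{Wu}. Kiselev, Likhoded and Onishchenko \cite{KLO} expressed it through Coulomb Green functions for a transition between two quarkonia at zero recoil. They approximated the result by the bare density times the square root of a Sommerfeld factor for each quarkonium. This prescription has been applied to heavy-light final states \cite{Kis}, and factors of this type are still in use \cite{VPR}. The second effect is the light quark condensate. Both Refs.~\cite{AFBZ,Wu} find that the double Borel transformation removes it, but they consider its coefficient only at order $\alpha_s^0$.

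In this work we obtain the following results.

a) The quark condensate contributes at order $\alpha_s$, and it is the power correction of lowest dimension. Its spectral density for all seven form factors is Eq.~(\ref{rho3}).

b) For an energetic light quark, the sum of all $(\alpha_s/v)^n$ terms is Eq.~(\ref{Phi}). It depends on both dispersion variables, extends beyond the support of the bare loop, and contains the bound states. The square root prescription gives only half of the integrated first order term.

c) Matching this result to hard gluon exchange gives the sum rule (\ref{final}). It holds at leading order whether the Coulomb peak lies inside or outside the duality interval of the $D^*_{s,d}$.

Part c) uses an idea of Bordone, Khodjamirian and Mannel \cite{BKM}. They put the $B_c$ on shell and calculated the two particle cut of the one gluon diagrams for the vector and axial $B_c\to J/\psi$ form factors, with the peak far outside the duality interval. We need this cut for a massless quark and also for the tensor current. To our knowledge a), b) and the matched sum rule have not been given before.

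The sum rules are derived in section II and estimated numerically in section III. The Dirac algebra is collected in the appendix.

\section{Sum rules for the $B_c\to D^*_{q'}\,l^+l^-$ transition form factors}

Let $q'=s,d$, let $e=\varepsilon^*$ be the polarization vector with $(ep')=0$, and put $q=p-p'$ and $P=p+p'$. We write $m_B,f_B$ and $m_V,f_V$ for the masses and decay constants of $B_c$ and $D^*_{q'}$, and $m_\pm=m_B\pm m_V$. The effective Hamiltonian for $b\to q'l^+l^-$ requires the matrix elements \cite{AFBZ}
\begin{align}
\langle D^*_{q'}|\bar q'\gamma_\mu(1-\gamma_5)b|B_c\rangle&=\frac{2A_V}{m_+}\epsilon_{\mu\nu\alpha\beta}e^\nu p^\alpha p'^\beta-im_+A_0e_\mu+\frac{i(ep)}{m_+}\left(A_+P_\mu+A_-q_\mu\right),\nonumber\\
\langle D^*_{q'}|\bar q'\sigma_{\mu\nu}q^\nu(1+\gamma_5)b|B_c\rangle&=2iT_1\epsilon_{\mu\nu\alpha\beta}e^\nu p^\alpha p'^\beta+T_2\left[m_+m_-e_\mu-(ep)P_\mu\right]+T_3(ep)\Big[q_\mu-\frac{q^2P_\mu}{m_+m_-}\Big].
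\end{align}
All currents can be treated at once. With $\hat a=a^\mu\gamma_\mu$ and $\wedge$ the antisymmetrized product, define
\begin{equation}
O_{0,\dots,7}=(ep),\;\;\hat e,\;\;(ep)\hat q,\;\;(ep)\hat p',\;\;\hat e\wedge\hat q\wedge\hat p',\;\;\hat e\wedge\hat q,\;\;\hat e\wedge\hat p',\;\;(ep)\,\hat q\wedge\hat p' .
\end{equation}
A subscript $i$ on a Dirac matrix will denote its coefficient of $O_i$. We write $\langle D^*_{q'}|\bar q'\Gamma b|B_c\rangle=\frac14\Tr[\Gamma\sum_iF_iO_i\,i\gamma_5]$. With $\Tr[\gamma_\mu\gamma_\nu\gamma_\alpha\gamma_\beta\gamma_5]=4i\epsilon_{\mu\nu\alpha\beta}$, the traces give
\begin{align}\label{ff}
&A_V=-\frac{m_+F_4}{2},\qquad A_0=-\frac{F_1}{m_+},\qquad A_+=\frac{m_+F_3}{2},\qquad A_-=m_+\Big(F_2-\frac{F_3}{2}\Big),\nonumber\\
&T_1=\frac{F_6}{2},\qquad T_2=T_1+\frac{q^2(F_5-T_1)}{m_+m_-},\qquad T_3=T_1-F_5+\frac{m_+m_-}{2}F_7 .
\end{align}
The exact relation $T_1(0)=T_2(0)$ is thus built in. The pseudoscalar amplitude $F_0$ is kept for checks.

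We start from the correlator
\begin{equation}
\Pi=i^2\!\int d^4x\,d^4y\,e^{-ipx+ip'y}\langle0|T[\bar c\hat eq'(y)\;\bar q'\Gamma b(0)\;\bar b\,i\gamma_5c(x)]|0\rangle=\Tr\Big[\Gamma\sum_i\Pi_iO_i\,i\gamma_5\Big].
\end{equation}
Put $M=m_b+m_c$, $\mu=m_bm_c/M$ and $C=f_Bm_B^2f_Vm_V/M$. The ground states contribute $-CF_i/[4(m_B^2-p^2)(m_V^2-p'^2)]$ to $\Pi_i$. On the QCD side we write
\begin{equation}\label{disp}
\Pi_i=-\frac{N_c}{16\pi^2}\int\frac{ds\,ds'\,\rho_i(s,s',q^2)}{(s-p^2)(s'-p'^2)}+\mbox{subtraction terms}.
\end{equation}
The double Borel transformation and quark-hadron duality then give
\begin{equation}\label{SR}
F_i=\frac{N_c}{4\pi^2C}\int^{s_0}\!ds\int^{s_0'}\!ds'\,\rho_i\;e^{(m_B^2-s)/M_1^2+(m_V^2-s')/M_2^2}.
\end{equation}

{\it Bare loop.} Let $k$ be the light quark momentum, $k_b=q+k$, $k_c=p'-k$ and $t=k^2$. Define $D_{b,c}=k_{b,c}^2-m_{b,c}^2$ and $\int_k=\int d^4k/(i\pi^2)$. Moving $\gamma_5$ to the right gives
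\begin{equation}\label{bare}
\Pi^{(0)}=\frac{N_c}{16\pi^2}\int_k\frac{\Tr[\Gamma(n-m_{q'}j)\,i\gamma_5]}{(t-m_{q'}^2)D_bD_c},\qquad Y=(\hat k_b+m_b)(\hat k_c+m_c),\quad j=Y\hat e,\quad n=Y\hat e\hat k .
\end{equation}
The cut in $p^2$ puts $b$ and $\bar c$ on shell. In their rest frame $t$ is linear in the polar cosine. Hence, up to terms with no cut in $p^2$,
\begin{equation}\label{cut}
\int_k\frac{X}{D_bD_c}=\int\frac{ds}{s-p^2}\,\frac1{\lambda^{1/2}}\int_{t_-}^{t_+}dt\,X ,
\end{equation}
where $X$ on the right is averaged over the azimuth. Here $s'=p'^2$, $\lambda=\lambda(s,s',q^2)$ is the K\"all\'en function, and
\begin{equation}
t_\pm=m_c^2+s'-\frac{(s+m_c^2-m_b^2)(s+s'-q^2)\mp\lambda^{1/2}(s,m_b^2,m_c^2)\,\lambda^{1/2}}{2s}.
\end{equation}
The interval $t_-\le t\le t_+$ is the one in which the squared transverse momentum $K$ is non-negative. The appendix gives $K$ and all azimuthal averages as polynomials in $t$.

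A term $X(t)/(t-\tau)$ in Eq.~(\ref{cut}) has a cut in $p'^2$ when $\tau$ lies in this interval. With the sign of Eq.~(\ref{disp}), its double density is
\begin{equation}\label{rule}
\lambda^{-1/2}\,\big[\theta(K)X\big]_{t=\tau}.
\end{equation}
This holds for $q^2\le0$, and for $q^2>0$ as long as the non-Landau singularities \cite{BBD} stay outside the duality region. Thus $\rho^{(0)}_i=\lambda^{-1/2}\theta(K)(n_i-m_{q'}j_i)$ at $t=m_{q'}^2$, which reproduces the four $V-A$ densities of Ref.~\cite{AFBZ}. In the corrections below we set $m_{q'}=0$.

{\it Quark condensate.} The coefficient of $\qq$ is the forward amplitude on a light quark of zero momentum, projected with $-\qq/(4N_c)$. Let $S_f(k)=(\hat k+m_f)/(k^2-m_f^2)$. The tree amplitude is proportional to $\Tr[\Gamma S_b(q)i\gamma_5S_c(-p')\hat e]$. It has no cut in $p^2$, in agreement with Refs.~\cite{AFBZ,Wu}.

At one loop, such a cut appears when the gluon spans the $B_c$ vertex, and only then. One end of the gluon must lie on the $b$ line or the outgoing light leg. The other must lie on the $c$ line or the incoming light leg. In Feynman gauge these four diagrams sum to
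\begin{align}
\Pi^{(3)}&=\frac{\alpha_sC_F\qq}{16\pi}\int_k\frac{1}{k^2}\Tr[{\cal L}^\rho\,i\gamma_5\,{\cal R}_\rho],\nonumber\\
{\cal L}^\rho&=\big[\Gamma S_b(q)\gamma^\rho+\gamma^\rho S_{q'}(k)\Gamma\big]S_b(q+k),\qquad
{\cal R}_\rho=S_c(k-p')\big[\gamma_\rho S_c(-p')\hat e+\hat eS_{q'}(k)\gamma_\rho\big].
\end{align}
Since $k_\rho{\cal L}^\rho=\Gamma S_b(q)$ and $k^\rho{\cal R}_\rho=S_c(-p')\hat e$, the gauge dependent part of the gluon propagator gives no cut in $p^2$. The cut is also finite, because for $p'^2\le m_c^2$ and $q^2<m_b^2$ it is an integral over a bounded interval with $t_+<0$. We may therefore work in four dimensions.

Put $d_b=q^2-m_b^2$ and $d_c=p'^2-m_c^2$. We use $\hat k\gamma_\rho\gamma^\rho\hat k=4t$ and $\gamma_\rho(m_c-\hat p')\hat e\gamma^\rho=-2m_c\hat e$, and move $\gamma_5$ to the right. This gives
\begin{equation}\label{P3}
\Pi^{(3)}=\frac{N_c\,c_3}{16\pi^2}\int_k\frac{1}{tD_bD_c}\Tr\Big[\Gamma\Big(\frac{f}{d_bd_c}-\frac gt\Big)i\gamma_5\Big],\qquad c_3=\frac{\pi\alpha_sC_F}{N_c}\qq ,
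\end{equation}
where
\begin{equation}
f=(\hat q+m_b)\gamma^\rho Y\gamma_\rho(\hat p'+m_c)\hat e,\qquad g=4j+\frac{2m_c}{d_c}\,n+\frac{h}{d_b},\qquad h=(\hat q+m_b)\gamma^\rho n\gamma_\rho .
\end{equation}
The denominators are those of the bare loop, with the gluon in place of the light quark. We apply Eq.~(\ref{rule}), using $1/t^2=\partial_\tau(t-\tau)^{-1}$ at $\tau=0$. The factors $1/d_c$ add a pole at $p'^2=m_c^2$, whose residue follows from Eq.~(\ref{cut}). The result is
\begin{equation}\label{rho3}
\rho_i^{(3)}=\frac{c_3}{\lambda^{1/2}}\left\{\Big[\frac{\theta(K)f_i}{d_bd_c}-\frac{\partial}{\partial t}\big(\theta(K)g_i\big)\Big]_{t=0}+\delta(s'-m_c^2)\int_{t_-}^{t_+}dt\,\Big[\frac{f_i}{d_b\,t}-\frac{2m_cn_i}{t^2}\Big]\right\}.
\end{equation}
The last integral is elementary. Equation (\ref{rho3}) is to be added to the densities in the sum rule (\ref{SR}). The appendix verifies the axial Ward identity, which ties the four diagrams together.

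{\it Coulomb corrections.} Let $\sqrt s=M+E$ with $E=\kappa^2/2\mu$, and count $v=\kappa/\mu\sim\alpha_s\ll1$. Define
\begin{equation}
k_B=\mu C_F\alpha_s,\qquad \eta=\frac{k_B}{\kappa},\qquad \omega=\frac{m_b^2-q^2}{2m_b},\qquad s'_*=m_c^2+2m_c\omega .
\end{equation}
We assume $\omega\gg\kappa,k_B$, which excludes the neighbourhood of zero recoil. The light quark is then fast relative to the spectator, so only the $b\bar c$ channel produces powers of $1/v$. In the threshold expansion \cite{BS}, the leading terms $(\alpha_s/v)^n$ come from the Coulomb ladder. Their sum replaces the free propagator of the pair by the Green function $G(\xi;E)$ of the potential $-C_F\alpha_s/\xi$, with one end at the origin \cite{KLO}.

At this order the numerator is evaluated with the pair at rest. From here on $v^\mu=p^\mu/M$, so that
\begin{equation}\label{nu}
n=2m_bm_c\,\nu,\qquad \nu=(1+\hat v)\hat e\hat k,\qquad k=p'-m_cv .
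\end{equation}
The relative momentum enters only through the light quark denominator,
\begin{equation}
t=t_0+2\omega\ell+O(\kappa^2),\qquad t_0=(p'-m_cv)^2=\frac{m_b}{M}(s'-s'_*),
\end{equation}
where $\ell$ is its component along $\vec q$. The cut in $p'^2$ therefore fixes $\ell=-t_0/2\omega$. The integral over the other two components restricts $G$ to a line in coordinate space.

We normalize to the free case, where ${\rm Im}\,G/\pi=\mu\sin(\kappa\xi)/(2\pi^2\xi)$. Then $\rho_i=\lambda^{-1/2}n_i\Phi$, with
\begin{equation}\label{Phidef}
\Phi=\frac{4\pi^2}{\mu}\int_{-\infty}^{\infty}\frac{d\xi}{2\pi}\,e^{-i\ell\xi}\,\frac1\pi{\rm Im}\,G(|\xi|;E).
\end{equation}
For free quarks $\Phi=\theta(\kappa-|\ell|)$, which is the $\theta(K)$ of the bare loop. In the Coulomb field \cite{LL},
\begin{equation}\label{ImG}
\frac1\pi{\rm Im}\,G=\frac{\mu\kappa}{2\pi^2}\,S\,\varphi_\kappa(\xi)\,\theta(E)+\sum_{n\ge1}\frac{k_B^3}{\pi n^3}\,\varphi_{ik_B/n}(\xi)\,\delta(E-E_n),\qquad S=\frac{2\pi\eta}{1-e^{-2\pi\eta}} .
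\end{equation}
Here $E_n=-k_B^2/(2\mu n^2)$, and $\varphi_\kappa$ is the regular solution of $\xi\varphi''+2\varphi'+(2k_B+\kappa^2\xi)\varphi=0$ with $\varphi(0)=1$.

The Laplace transform $\tilde\varphi(u)$ of this solution obeys $(u^2+\kappa^2)\tilde\varphi'=2k_B\tilde\varphi-1$ and vanishes at infinity. Hence
\begin{equation}\label{lap}
\tilde\varphi(u)=\frac1{2k_B}\Big[1-e^{-2\eta\arctan(\kappa/u)}\Big].
\end{equation}
The Fourier integral of $\varphi(|\xi|)$ in Eq.~(\ref{Phidef}) equals ${\rm Re}\,\tilde\varphi(0^+-i\ell)/\pi$. At this point $\arctan(\kappa/u)=\frac\pi2\theta(\kappa-|\ell|)+\frac i2L$, where $L=\ln|(\kappa+\ell)/(\kappa-\ell)|$. For $\kappa=ik_B/n$, the exponential in Eq.~(\ref{lap}) becomes $[(nu-k_B)/(nu+k_B)]^n$, which is a pure phase. We obtain
\begin{equation}\label{Phi}
\Phi=2\,\frac{1-e^{-\pi\eta\,\theta(\kappa-|\ell|)}\cos(\eta L)}{1-e^{-2\pi\eta}}\;\theta(E)+\frac{4k_B^2}{\mu}\sum_{n\ge1}\frac{1}{n^3}\sin^2\!\Big(n\arctan\frac{k_B}{n\ell}\Big)\,\delta(E-E_n).
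\end{equation}
This sums all powers of $\alpha_s/v$. The omitted terms carry an extra power of $\alpha_s$ or $v$, possibly with logarithms. As a check, the continuum at $E\to0^+$ and the averaged bound states at $E\to0^-$ both tend to $4\sin^2(k_B/\ell)$.

The prescription of Refs.~\cite{KLO,Kis} would give $\sqrt S\,\theta(\kappa-|\ell|)$ instead. Expanding Eq.~(\ref{Phi}) in $\eta$, we find
\begin{equation}
\Phi=\Big(1+\frac{\pi\eta}{2}\Big)\theta(\kappa-|\ell|)+\frac{\eta}{2\pi}L^2+O(\eta^2).
\end{equation}
The first term is the expansion of the prescription. The second is missing from it, and has the same integral over $\ell$, because $\int L^2d\ell=2\pi^2\kappa$. To all orders, Eqs.~(\ref{Phidef}) and (\ref{ImG}) with $\varphi(0)=1$ give
\begin{equation}\label{norm}
\frac1{2\kappa}\int_{-\infty}^\infty d\ell\;\Phi=S\qquad(E>0).
\end{equation}
A duality interval that covers the peak thus receives the factor $S$ rather than $\sqrt S$. This is required, since a light quark far off shell acts as a local vertex, and the factor for two local vertices is $S$.

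{\it Hard gluon exchange.} The $n=1$ term of Eq.~(\ref{Phi}) is the $B_c$ pole itself, so we can equate residues instead of invoking duality in $s$. We use $\delta(E-E_1)=2M\delta(s-m_B^2)$, $\lambda^{1/2}=2M\omega$, $m_B\simeq M$ and $f_B^2=4N_ck_B^3/(\pi M)$. Equation (\ref{SR}) then becomes
\begin{equation}\label{SR1}
F_i=\frac{f_BM}{f_Vm_V}\int_{m_c^2}^{s_0'}ds'\,e^{(m_V^2-s')/M_2^2}R_i(s'),
\end{equation}
with
\begin{equation}\label{RC}
R^C=\frac{\nu^*}{\pi}\,\frac{\Delta}{t_0^2+\Delta^2},\qquad\Delta=2\omega k_B .
\end{equation}
Here $\nu^*$ is $\nu$ at $s'=s'_*$. This form holds near the peak, for $|\ell|\ll\mu,\omega$. At small $q^2$ the duality interval lies below the peak, so the tail is also needed for relativistic $\ell$.

In the tail the pair can be taken at rest, with tree amplitude $\nu/t_0$. Any cut that leaves the spectator untouched requires $t_0\ge0$. For $s'<s'_*$, only the $\bar cq'$ cut of two diagrams remains \cite{BKM}. In them a gluon joins the $\bar c$ to the light quark or to the $b$.

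Let $k'$ and $k'_c=p'-k'$ be the cut momenta, $l=m_cv-k'_c$ the gluon momentum, and $Q=(\hat k'_c+m_c)\hat e\hat k'$. In the normalization of the tree amplitude, the two diagrams are
\begin{equation}\label{hard}
-\frac{\alpha_sC_F}{4\pi}\int_{k'}\frac{1}{k'^2(k_c'^2-m_c^2)\,l^2}\left[\frac{(1+\hat v)\gamma^\rho Q\gamma_\rho\hat k}{t_0}+\frac{(\hat q+\hat k'+m_b)(4-2\hat v)Q}{(q+k')^2-m_b^2}\right].
\end{equation}
On the cut $2m_c(vl)=l^2$, so $(q+k')^2-m_b^2=Ml^2/m_c$. Since $\hat k'_cQ=m_cQ$, the second numerator equals $2\sum_\pm\chi_\pm(1\pm\hat v)Q$, with $\chi_+=m_b-l^2/2m_c$ and $\chi_-=\chi_+-M$. The two body phase space is $d_c/s'$, and therefore
\begin{equation}\label{Rh}
R^h=\frac{\alpha_sC_F}{4\pi}\,\frac{d_c}{s'}\left\langle\frac{(1+\hat v)\gamma^\rho Q\gamma_\rho\hat k}{t_0\,l^2}+\frac{2m_c}{M\,l^4}\sum_\pm\chi_\pm(1\pm\hat v)Q\right\rangle .
\end{equation}
The brackets denote the angular average in the rest frame of $p'$. It is evaluated in the appendix.

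As $s'\to s'_*$ the second term dominates, near $k'_c=m_cv$. There $(1+\hat v)Q\to2m_c\nu^*$, $(1-\hat v)Q\to0$ and $d_c\to2m_c\omega$. Using $\langle1/l^4\rangle=s'/(m_c^2t_0^2)$, we get
\begin{equation}\label{match}
R^h=\frac{\nu^*\Delta}{\pi t_0^2}\,\big[1+O(t_0\ln|t_0|)\big].
\end{equation}
This is the tail of Eq.~(\ref{RC}). The Feynman diagrams thus confirm the resummed density in a region where the multiplicative prescription gives zero.

Below the peak, the pole term of Eq.~(\ref{rho3}) is of the same order in $\alpha_s$ as $R^h$. It is smooth in $\ell$, so its $B_c$ residue follows by putting the pair at rest in Eq.~(\ref{P3}). With $E'=(vp')$ and $\chi=(E'-2m_c)/M$ taken at $s'=m_c^2$, we find
\begin{equation}\label{R3}
R^{(3)}_{0,\dots,7}=\frac{4m_cc_3}{t_0^2}\,\delta(s'-m_c^2)\left(\frac{m_c}{M},\;E'+m_c\chi,\;\frac{m_c}{M^2},\;-\frac{m_b}{M^2},\;\frac1M,\;0,\;-1-\chi,\;0\right).
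\end{equation}
The other terms of Eq.~(\ref{rho3}) sit at the peak, where they are $O(\alpha_s)$ relative to $R^C$.

The final sum rules are Eqs.~(\ref{ff}) and (\ref{SR1}) with
\begin{equation}\label{final}
R_i=\frac{t_0^2}{t_0^2+\Delta^2}\,\big(R_i^h+R_i^{(3)}\big)\,\theta(s'_*-s')+R_i^C\,\theta(s'-s'_*).
\end{equation}
To see that this is correct at leading order for every $s_0'$, consider the two cases. If the interval ends below the peak with $|t_0|\gg\Delta$, the prefactor tends to one and the $O(\alpha_s)$ result is recovered. If it reaches the peak, the integral is of order one. By Eq.~(\ref{match}), it then differs from the integral of $R^C$ by $O(\alpha_s\ln^2\alpha_s)$. Other ways of joining the two regions differ from Eq.~(\ref{final}) at higher order.

\section{Numerical analysis}

We evaluate Eq.~(\ref{final}) at $q^2=0$ to indicate the size of the new terms. We take $m_b=4.8$~GeV and $m_c=1.475$~GeV, so that $M=m_B$. The lattice value $f_B=0.434$~GeV \cite{fBc} then corresponds to $\alpha_s=0.45$ and $k_B=0.677$~GeV. This coupling is also the one used in Ref.~\cite{KLO}. The peak lies at $s'_*=9.26~{\rm GeV}^2$, and $\Delta=3.25~{\rm GeV}^2$.

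The other inputs are $\langle\bar dd\rangle=-(0.24~{\rm GeV})^3$, $\langle\bar ss\rangle=0.8\langle\bar dd\rangle$ and $M_2^2=4~{\rm GeV}^2$. For $D^*$ and $D_s^*$ we use $m_V=2.010$ and $2.112$~GeV, and $f_V=0.23$ and $0.266$~GeV, as in Ref.~\cite{AFBZ}. We choose $s_0'-m_c^2=4$ and $5~{\rm GeV}^2$, so that $\sqrt{s_0'}-m_V\approx0.5$--$0.6$~GeV. The gluon condensate and terms of order $m_s$ are not included.

The densities in Table I were evaluated by hand from the appendix. Each column satisfies the Ward identity $R_1+\frac12(M^2-s')R_3=m_bR_0$. We integrated them with Simpson's rule, using the $3/8$ rule on the last three steps for $D_s^*$. The form factors are given in Table II.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$i$&pole&$d_c=1$&$d_c=2$&$d_c=3$&$d_c=4$&$d_c=5$\\\hline
0&$-0.302$&$-0.324$&$-1.59$&$-4.32$&$-8.98$&$-15.5$\\
1&$-4.36$&$-3.86$&$-17.1$&$-43.6$&$-88.5$&$-153$\\
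2&$-0.048$&$-0.045$&$-0.216$&$-0.626$&$-1.49$&$-3.11$\\
3&$0.157$&$0.127$&$0.535$&$1.34$&$2.73$&$4.85$\\
4&$-0.205$&$-0.189$&$-0.877$&$-2.37$&$-5.07$&$-9.21$\\
5&$0$&$-0.022$&$-0.268$&$-1.25$&$-3.86$&$-9.21$\\
6&$1.36$&$1.12$&$4.84$&$12.4$&$25.7$&$45.5$\\
7&$0$&$-0.003$&$-0.028$&$-0.092$&$-0.200$&$-0.304$\\\hline
\end{tabular}
\caption{$10^3R_i$ at $q^2=0$, in GeV units. The column ``pole'' is the coefficient of $\delta(s'-m_c^2)$ for $q'=d$. The continuous part vanishes at $d_c=0$.}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
&\multicolumn{3}{c|}{$B_c\to D_s^*$}&\multicolumn{3}{c|}{$B_c\to D^*$}\\\hline
&Eq.~(\ref{final})&\cite{AFBZ}&\cite{Wu}&Eq.~(\ref{final})&\cite{AFBZ}&\cite{Wu}\\\hline
$A_V$&0.18&0.54&0.17&0.11&0.63&0.15\\
$A_0$&0.09&0.30&0.091&0.06&0.34&0.078\\
$A_+$&0.10&0.36&0.072&0.07&0.41&0.059\\
$A_-$&$-0.21$&$-0.57$&&$-0.12$&$-0.68$&\\
$T_1$&0.11&0.31&&0.07&0.36&\\
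$T_2$&0.11&0.33&&0.07&0.37&\\
$T_3$&0.12&0.29&&0.07&0.37&\\\hline
\end{tabular}
\caption{Central values at $q^2=0$. Our $A_V$, $A_0$ and $A_+$ are called $V$, $A_1$ and $A_2$ in Ref.~\cite{Wu}.}
\end{table}

The quark condensate supplies $7$--$9\%$ of each $B_c\to D^*$ form factor and $3$--$4\%$ of each $B_c\to D_s^*$ form factor. The Coulomb resummation is a much larger effect. Without the prefactor in Eq.~(\ref{final}), $A_V(0)$ for $D^*$ would be $2.1$ times larger.

The central values are close to those of Ref.~\cite{Wu}, but they are only rough estimates. The expansion parameter $k_B/\mu=0.6$ is not small, and raising $s_0'$ by $1~{\rm GeV}^2$ at fixed $f_V$ multiplies $A_V(0)$ for $D^*$ by $1.8$. In the pseudoscalar channels, moreover, the lattice results \cite{HPQCD} lie well above those of Ref.~\cite{Wu}. We regard our numbers as uncertain by at least a factor of two. We therefore claim no gain in numerical precision and do not quote new branching ratios.

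In summary, we obtained the first non-vanishing quark condensate term of the $B_c\to D^*_{s,d}$ sum rules and summed their Coulomb corrections in closed form. The resummed density replaces the square root prescription, which fails at first order for these transitions. Matched to hard gluon exchange, it gives leading order sum rules for all seven form factors away from zero recoil. A precise prediction will require the relativistic corrections and the remaining $O(\alpha_s)$ terms.

\section*{Appendix}

We first give the coefficients in Eqs.~(\ref{bare}) and (\ref{rho3}). Let $r=(qp')=(s-s'-q^2)/2$, $\delta=m_b-m_c$ and $a=(s-\delta^2)/2$. On the cut,
\[
(kq)=-\frac{d_b+t}{2},\qquad(kp')=\frac{d_c+t}{2},\qquad\sigma_b\equiv(kk_b)=\frac{t-d_b}{2},\qquad\sigma_c\equiv(kk_c)=\frac{d_c-t}{2}.
\]
Write $k=-xq+yp'+k_\perp$, with $K=-k_\perp^2$ and $z=1-x-y$. Then
\[
x=\frac{4[s'(kq)-r(kp')]}{\lambda},\qquad y=\frac{4[r(kq)-q^2(kp')]}{\lambda},\qquad K=y(kp')-x(kq)-t .
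\]
The azimuthal average removes the terms linear in $k_\perp$ and gives
\[
(ek)\,k\to-\tfrac12Ke+(ep)(Uq-Wp'),\qquad U=x^2-\frac{2Ks'}{\lambda},\qquad W=xy-\frac{2Kr}{\lambda}.
\]
Also $Y=a+m_c\hat k_b+m_b\hat k_c+\hat k_b\wedge\hat k_c$. Its average is $a+w_q\hat q+w_p\hat p'+z\,\hat q\wedge\hat p'$, with $w_q=m_c+\delta x$ and $w_p=m_b-\delta y$. Multiplying out the Dirac matrices, we find
\[
\begin{array}{c|c|l|l|c}
i&j_i&n_i&h_i&f_i\\\hline
0&w_q&x(\sigma_b+\sigma_c-a)-\sigma_c&2m_bn_0+2tw_q&z_q\\
1&a&\delta K-m_c\sigma_b-m_b\sigma_c&-2m_bn_1&z_0\\
2&0&-2m_cx-2\delta U&4n_0-2m_bn_2&0\\
3&-z&m_cy-m_bx+2\delta W&-2m_bn_3&-z_T\\
4&z&-m_cy-m_bx&2m_bn_4&z_T\\
5&-w_q&\sigma_c-K-x(a+\sigma_b+\sigma_c)&2n_1+2rn_4&-z_q\\
6&-w_p&-\sigma_b-K+y(a+\sigma_b+\sigma_c)&-2q^2n_4&-z_p\\
7&0&2(U+W-x)&2n_4-2n_3&0
\end{array}
\]
where
\begin{align*}
z_T&=4a-2m_bw_q-2m_cw_p,& z_q&=4am_c-2m_bm_cw_q-2s'w_p,\\
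z_p&=4am_b-2q^2w_q-2m_bm_cw_p,& z_0&=4am_bm_c-2q^2m_cw_q-2m_bs'w_p+rz_T .
\end{align*}
For $h$ and $f$ we used that $\gamma^\rho(\cdots)\gamma_\rho$ multiplies antisymmetric products of $0,1,2,3$ Dirac matrices by $4,-2,0,2$.

For a massless light quark, the axial Ward identity requires ${\cal W}[X]\equiv X_1+q^2X_2+rX_3-m_bX_0$ to vanish on the spectral densities. The table gives
\[
{\cal W}[n]=-tw_q,\qquad{\cal W}[j]=-n_0,\qquad{\cal W}[h]=4d_bn_0,\qquad{\cal W}[f]=-2m_cd_bw_q .
\]
Hence ${\cal W}[f/(d_bd_c)-g/t]=0$ for all $t$.

We turn to Eq.~(\ref{Rh}). Let $E'=(M^2+s'-q^2)/2M$, $\Lambda=(E'^2-s')^{1/2}$ and $\bar s=(s'+m_c^2)/2$. Let $\zeta$ be the cosine of the angle between $\vec k'_c$ and $\vec v$ in the rest frame of $p'$. The azimuthal average gives $k'_c\to\alpha v+\beta p'$ and $(ek'_c)k'_c\to-\frac12K'e+(ev)(U'v+W'p')$, where
\begin{align*}
&\alpha=\frac{d_c\zeta}{2\Lambda},\qquad\beta=\frac{\bar s-\alpha E'}{s'},\qquad K'=\frac{d_c^2(1-\zeta^2)}{4s'},\qquad U'=\frac{d_c^2(3\zeta^2-1)}{8\Lambda^2},\qquad W'=\frac{\alpha\bar s-E'U'}{s'},\\
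&l^2=-L_0(\zeta_0-\zeta),\qquad L_0=\frac{m_cd_c\Lambda}{s'},\qquad\zeta_0=\frac{2(\bar sE'-m_cs')}{d_c\Lambda},\qquad L_0^2(\zeta_0^2-1)=\frac{m_c^2t_0^2}{s'} .
\end{align*}
Denote $(1\pm\hat v)[(A+B\hat p')\hat e+(ev)(C+D\hat p')]$ by $(A,B,C,D)_\pm$. Its coefficients of $O_0,\dots,O_7$ are
\[
\frac{C\pm A\pm E'D}{M},\quad A\pm E'B,\quad\pm\frac{C}{M^2},\quad\pm\frac{C}{M^2}+\frac{D\mp B}{M},\quad\pm\frac BM,\quad\mp\frac AM,\quad\mp\frac AM-B,\quad\pm\frac{D}{M^2}.
\]
We use $\gamma^\rho Q\gamma_\rho=4m_c(ek')-2\hat k'\hat e\hat k'_c$ and $(1\pm\hat v)\hat v=\pm(1\pm\hat v)$, and move $\hat e$ to the right. After the azimuthal average,
\begin{align*}
\nu&=(m_c,\,-1,\,-2m_c,\,0)_+,\\
(1\pm\hat v)Q&=\big(K'+m_c^2-\beta s'\pm m_c\alpha,\;-m_c(1-\beta)\mp\alpha,\;-2m_c\alpha\mp2U',\;-2W'\big)_\pm,\\
(1+\hat v)\gamma^\rho Q\gamma_\rho\hat k&=\big(2m_cG_1+2\alpha t_0,\;-2G_1,\;-4m_c(G_1+G_2)+4(W'-\alpha)t_0,\;4G_2\big)_+,
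\end{align*}
with $G_1=\alpha(E'-m_c)+d_c/2-K'$ and $G_2=U'+m_c(W'-\alpha)$. These expressions are at most quadratic in $\zeta$. The remaining average is therefore given by Legendre functions with $n\le2$,
\[
\Big\langle\frac{P_n(\zeta)}{l^2}\Big\rangle=-\frac{Q_n(\zeta_0)}{L_0},\qquad\Big\langle\frac{P_n(\zeta)}{l^4}\Big\rangle=-\frac{Q_n'(\zeta_0)}{L_0^2}.
\]
The Ward identity also holds here. Multiplying the bracket in Eq.~(\ref{hard}) by $\hat q-m_b$ and taking the trace gives $\mp\Tr[(4-2\hat v)Q]$ for its two terms, so ${\cal W}[R^h]=0$.

\end{document}
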